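# Conforming immersed finite element complexes of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a mesh that ignores the material interfaces, we construct a conforming de Rham complex of any polynomial degree in any dimension. It is isomorphic to the standard finite element complex, has local bases and uniformly bounded commuting projections, and approximates piecewise smooth fields to optimal order. Diffusion, Maxwell and mixed interface problems can therefore be solved by the plain Galerkin method, with no penalty and no additional unknown. For smooth interfaces the basis is in closed form, and the scalar error estimate is independent of the contrast. We also obtain exactly divergence-free Stokes elements, and we extend the complex to interfaces with corners and junctions. The stencil is wider near the interface, and we prove that some widening is necessary.

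## 1. Introduction

Immersed finite element (IFE) methods aim to solve interface problems on unfitted meshes while keeping the unknowns and the formulation of the standard method. Ji, Wang, Chen and Li [1] showed, by an error analysis and a numerical counterexample, that even the edge-mean nonconforming IFE can converge at only the rate $h^{1/2}$ without additional terms. They restored first order in two dimensions with consistency and lifting terms, and predicted the same difficulty for elasticity and Stokes flow. The underlying question is whether standard unknowns, the plain Galerkin form and optimal order can be had together.

To my knowledge, the best previous results are the following.

- **Scalar IFE.** A conforming linear IFE with enlarged supports exists in two dimensions [2]. The analysed IFE methods of arbitrary degree are two-dimensional, discontinuous between cut elements, and penalized [3–5]. Three-dimensional analyses are of lowest order [6]. Contrast-independent estimates hold for a stabilized linear IFE in two dimensions [7].
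- **Other unfitted methods.** High order and contrast robustness are available with doubled unknowns and stabilization [8]. For the scalar problem, the condensed generalized FEM [9] is conforming without extra unknowns. A stable generalized FEM of arbitrary order, with extra unknowns, was obtained in two dimensions in [10], which reports that none of order at least two was known in three dimensions.
- **Maxwell.** The IFE complex of [11] is of lowest order and nonconforming, and the inf-sup condition of its Petrov–Galerkin scheme is tested numerically. The immersed virtual elements of [12] are of lowest order and stabilized. The high-order method of [13] uses penalties.
- **Stokes.** The analysed IFE methods are nonconforming and of lowest order [14, 15].

We answer the question positively for every degree, every dimension and every space of the de Rham complex. The construction rests on a local operator $K=dH+Hd$ with $K^2=0$. Then $I+K$ is an automorphism of the de Rham complex, with inverse $I-K$. We choose $H$ so that $I-K$ removes the kinks and jumps of piecewise smooth fields. The immersed complex is the image of the standard complex under $I+K$.

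Several ingredients are borrowed. Polynomial extrapolation from uncut elements comes from aggregated finite elements [16]. Tying enrichments to existing unknowns is the idea of [9], and normal coordinates are used in [4]. Lemma 5 is a localization result of the type in [17]. The induction in Section 7 follows the classical local-to-global proofs of de Rham's theorem.

## 2. Results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz polytope. Let $\mathcal T_h$ be a shape-regular, quasi-uniform family of simplicial meshes, with closed elements of diameter at most $h$. Write $\lambda_a$ for the hat function of a vertex $a$, and $\|\cdot\|_D$ for the $L^2(D)$ norm, omitting $D=\Omega$.

Let $X^\ell$ be the space $H\Lambda^\ell(\Omega)$ of $\ell$-forms with $u,du\in L^2$. We impose either no boundary condition for any $\ell$, or zero trace for all $\ell$. Fix $k\ge1$, and let $S^\ell\subset X^\ell$ be the finite element space with shape functions $\mathcal P_k^-\Lambda^\ell$ [18]. For $n=3$ these are the Lagrange, Nédélec, Raviart–Thomas and discontinuous spaces. Set $k_0=k+1$ and $k_\ell=k$ for $\ell\ge1$, so that
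$$\mathcal P_{k_\ell-1}\Lambda^\ell\subset\mathcal P_k^-\Lambda^\ell\subset\mathcal P_k\Lambda^\ell .$$

We consider two geometries.

- **(S)** A closed hypersurface $\Gamma\subset\Omega$ of class $C^{k+3}$ separates $\Omega$ into $\Omega^+$ and $\Omega^-$.
- **(L)** $\Omega$ is partitioned into finitely many Lipschitz domains $\Omega_i$, and $\Gamma=\Omega\setminus\bigcup_i\Omega_i$ is a compact subset of $\Omega$. Corners and junctions are allowed.

Let $\|u\|_{(s)}$ be the sum of the $H^s$ norms of $u$ over the subdomains. Throughout, $h\le h_0$. Unless stated otherwise, $h_0$ and all constants depend only on $k$, the geometry and the mesh regularity. **Nothing is assumed about how $\Gamma$ cuts the elements.**

**Theorem 1.** In either geometry there are linear operators $K=K^\ell:L^2\Lambda^\ell\to X^\ell$ such that the spaces $V^\ell=(I+K)S^\ell\subset X^\ell$ have the following properties.

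(a) $I+K:S^\ell\to V^\ell$ is a bijection that commutes with $d$, and $C^{-1}\|w\|\le\|w+Kw\|\le C\|w\|$.

(b) The support of $Ku$ lies within distance $Ch$ of both $\Gamma$ and $\operatorname{supp}u$.

(c) There are projections $\Pi$ of $L^2\Lambda^\ell$ onto $V^\ell$ with $\|\Pi u\|\le C\|u\|$, and $d\Pi=\Pi d$ on $X^\ell$.

(d) For $u\in X^\ell$ and integers $1\le s\le k_\ell$,
$$\|u-\Pi u\|\le Ch^s\|u\|_{(s)} .$$
The construction for (L) also gives the bound $Ch^s(\|u\|_{(s)}+\|du\|)$ for every real $s\in[0,k_\ell]$.

(e) In geometry (S), $K$ is given in closed form and $Ku=0$ in $\Omega^+$. The standard degrees of freedom (nodal values, edge and face moments, and so on) are unisolvent on $V^\ell$. Their dual basis is local and uniformly $L^2$-stable.

If $b_j$ is the standard basis, then $b_j+Kb_j$ is a local basis of $V^\ell$. In this basis the matrix of $d$ is the standard one, and the mass matrix is spectrally equivalent to the standard one. The spaces do not depend on the values of the coefficients.

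For example, consider the form $(\alpha\,du,dv)+(\beta u,v)$ with bounded, uniformly positive definite coefficients. Céa's lemma, (c) and (d) show that its Galerkin solution in $V^\ell$ satisfies
$$\|u-u_h\|+\|d(u-u_h)\|\le C_{\alpha,\beta}\,h^s\big(\|u\|_{(s)}+\|du\|_{(s)}\big),\qquad s=1,\dots,k .$$
For $n=3$ and $\ell=1$ this is the $H(\mathrm{curl})$ interface problem, including the piecewise $H^1(\mathrm{curl})$ case in which standard penalty methods lose convergence (see [11]). Property (c) is also the hypothesis of the stability theory for mixed methods in [18, §3].

For the scalar problem of [1], take geometry (S) and $X^0=H^1_0(\Omega)$. Let $a(u,v)=(\beta\nabla u,\nabla v)$, with energy norm $\|\cdot\|_a$. Here $\beta$ is a symmetric matrix field with eigenvalues in $[\beta^\pm,\kappa\beta^\pm]$ on $\Omega^\pm$. Label the sides so that $\beta^+\ge\beta^->0$.

**Theorem 2.** Let $u\in H^1_0(\Omega)$, and let $u_h\in V^0$ satisfy $a(u-u_h,v)=0$ for all $v\in V^0$. For $s=1,\dots,k$,
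$$\|u-u_h\|_a\le Ch^s\sum_\pm\sqrt{\beta^\pm}\,\|\nabla u\|_{H^s(\Omega^\pm)} .$$
Moreover, $C^{-1}\|w\|_a\le\|w+Kw\|_a\le C\|w\|_a$ for $w\in S^0$. The constants depend on $\kappa$ but not on $\beta^\pm$.

Thus the stiffness matrix is spectrally equivalent to the standard one on the same mesh, uniformly in the cut and the contrast. Flux jumps and discontinuous sources are allowed.

For Stokes flow, take geometry (S) and $W=(S^0)^n\subset H^1_0(\Omega)^n$. Let $P$ be the $L^2$ projection onto $S^n$, the discontinuous polynomials of degree $k-1$. Assume that this standard Scott–Vogelius pair has a local Fortin operator. This is a linear map $\mathcal F:H_0^1(\Omega)^n\to W$ that enlarges supports by at most $Ch$ and satisfies
$$\operatorname{div}\mathcal F=P\operatorname{div},\qquad \|\nabla\mathcal Fv\|\le C\|\nabla v\| .$$
The assumption holds on barycentric refinements when $k\ge n$. One takes the Scott–Zhang interpolant on the coarse mesh, corrects the facet fluxes with facet bubbles, and then applies the bounded right inverse of the divergence on each macro-element from [19].

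**Theorem 3.** There is a space $\mathbf V\subset H^1_0(\Omega)^n$, with a local basis indexed by the degrees of freedom of $W$, such that $\operatorname{div}\mathbf V=V^n\cap L^2_0$ and this pair is uniformly inf-sup stable. For the Stokes problem with bounded, uniformly positive viscosity $\mu$, the Galerkin velocity is exactly divergence-free. For $s=1,\dots,k$,
$$\|\nabla(u-u_h)\|\le C_\mu h^s\|u\|_{(s+1)},\qquad \|p-p_h\|\le C_\mu h^s\big(\|u\|_{(s+1)}+\|p\|_{(s)}\big).$$

Section 8 shows that no conforming space with the standard supports can satisfy Theorem 2.

## 3. Two lemmas

We use the following result of [20]. There are uniformly $L^2$-bounded projections $Q$ of $L^2\Lambda^\ell$ onto $S^\ell$ that commute with $d$ on $X^\ell$. We also use Sobolev extensions, inverse inequalities and the Bramble–Hilbert lemma, including its fractional version [21]. Write
$$[y]_D=\|y\|_D+h\|dy\|_D .$$

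**Lemma 4.** Let $L\subset\Omega$ be compact. Let $H=0$ on $0$-forms. On $\ell$-forms with $\ell\ge1$, let $Hu=\sum_j(u,\varphi_j)\eta_j$ be a finite sum, where the $\varphi_j$ are smooth and compactly supported in $\Omega\setminus L$, and the $\eta_j\in H\Lambda^{\ell-1}$ are supported in $L$. Put $K=dH+Hd$, with $d$ taken in the sense of distributions, and suppose that $\|Ku\|\le C\|u\|$. Then $K^2=0$, properties (a) and (c) hold, and
$$\|u-\Pi u\|\le C\inf_{w\in S^\ell}\|u-Ku-w\| .$$

*Proof.* We have $Ku\in X^\ell$ and $dK=dHd=Kd$. Both $Ku$ and $dKu$ are supported in $L$, so $H$ annihilates them and $K^2=0$. Hence $I+K$ and $I-K$ are bounded and mutually inverse, which proves (a).

The operator $\Pi=(I+K)Q(I-K)$ satisfies (c). Finally, $u-\Pi u=(I+K)(I-Q)(u-Ku-w)$ for every $w\in S^\ell$. ∎

**Lemma 5.** Let $y\in X^\ell$, and let $p_T\in\mathcal P_k^-\Lambda^\ell$ be given for each element $T$. For each subsimplex $f$ choose an element $T_f\supset f$. Let $w\in S^\ell$ have the degrees of freedom of $p_{T_f}$ on $f$, except those set to zero by the boundary condition. Then
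$$[y-w]_\Omega^2\le C\sum_T[y-p_T]_T^2 .$$

*Proof.* The case $\ell=n$ is trivial. Otherwise put $\varepsilon_T=[y-p_T]_T$. Let $F=T_1\cap T_2$ be an interior facet and let $g=\operatorname{tr}_F(p_{T_1}-p_{T_2})$.

Pull back the Hodge dual $\star_Fg$ by the orthogonal projection onto the plane of $F$, and multiply by $\prod_{a\in F}\lambda_a$. The resulting Lipschitz form $\eta$ vanishes on $\partial(T_1\cup T_2)$, and $[\eta]_{T_1\cup T_2}\le Ch^{1/2}\|g\|_F$. Since $\int_{T_1\cup T_2}d(y\wedge\eta)=0$, Stokes' theorem gives
$$c\|g\|_F^2\le\Big|\int_Fg\wedge\eta\Big|=\Big|\sum_{i=1,2}\int_{T_i}d\big((p_{T_i}-y)\wedge\eta\big)\Big|\le Ch^{-1/2}(\varepsilon_{T_1}+\varepsilon_{T_2})\|g\|_F .$$
Hence $\|g\|_{L^\infty(F)}\le Ch^{-n/2}(\varepsilon_{T_1}+\varepsilon_{T_2})$. Under the zero boundary condition, the same argument bounds $\operatorname{tr}_Fp_T$ on boundary facets.

Any two elements containing $f$ are joined through facets containing $f$, in a bounded number of steps. Every boundary subsimplex lies in a boundary facet. So each degree of freedom of $w|_T-p_T$, normalized with respect to the maximum norm, is at most $Ch^{-n/2}\sum_{T'\cap T\ne\emptyset}\varepsilon_{T'}$. Scaling gives $[w-p_T]_T\le C\sum_{T'\cap T\neq\emptyset}\varepsilon_{T'}$. Squaring and summing proves the lemma. ∎

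By these lemmas, (d) follows once we find $p_T\in\mathcal P_k^-\Lambda^\ell$ with
$$\sum_T[u-Ku-p_T]_T^2\le Ch^{2s}\|u\|_{(s)}^2. \tag{1}$$

Both constructions use the following extrapolation. For an element $T$, let $R_Tu\in\mathcal P_k\Lambda^\ell(\mathbb R^n)$ be the weighted $L^2$ projection of $u$. The weight is a scaled copy of a fixed smooth nonnegative bump, supported inside the inscribed ball of $T$. Then $R_T$ reproduces $\mathcal P_k\Lambda^\ell$. On any ball $B\supset T$ of radius $Ch$, scaling and one integration by parts give
$$\|R_Tu\|_B+h\|R_Tdu\|_B\le C\|u\|_T. \tag{2}$$

## 4. Proof of Theorem 1 for a smooth interface

### 4.1 Construction

Let $\rho$ be the signed distance to $\Gamma$, positive in $\Omega^+$. It is $C^{k+3}$ in a fixed collar of $\Gamma$. Put $\nu=\nabla\rho$, let $\pi(x)=x-\rho\nu$ be the closest-point map, and let $\chi$ be the indicator function of $\Omega^-$.

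**The normal homotopy.** Set $\Phi_t(x)=x-(1-t)\rho(x)\nu(x)$. For an $\ell$-form $q$ define
$$(Jq)_x(\xi_2,\dots,\xi_\ell)=\rho(x)\int_0^1q_{\Phi_t(x)}\big(\nu(x),D\Phi_t\,\xi_2,\dots,D\Phi_t\,\xi_\ell\big)\,dt,$$
with $J=0$ on $0$-forms. The homotopy formula reads
$$dJq+Jdq=q-\pi^*q. \tag{3}$$
If $q$ is a polynomial, then $Jq$ is an explicit polynomial in $x,\rho,\nabla\rho,\nabla^2\rho$. It is of class $C^{k+1}$ and all its components vanish on $\Gamma$, so $\chi Jq$ is Lipschitz.

**A degree-preserving cutoff.** Call an element *cut* if it meets $\Gamma$, and let $G$ be the union of the cut elements. The *layer* $L$ is the union of the elements that meet $G$. On $L$ we have $|\rho|\le2h$.

Let $I_j$ be Lagrange interpolation of degree $j$. Let $I_j^G$ be the same operator with the values at nodes outside $G$ replaced by zero. Put $I_0=I_0^G=0$. For continuous $g$ on $L$ define
$$\Theta g=I_{k-1}^Gg+I_k^G(g-I_{k-1}g)+(I_1^G1)\,(g-I_kg),$$
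extended by zero and applied componentwise to forms. The following properties are immediate.

- $\Theta g$ is continuous, and $\Theta g=g$ on $G$.
- $\Theta g|_T$ depends only on $g|_T$.
- On each element $\Theta$ preserves $\mathcal P_k$, and it preserves $\mathcal P_{k-1}$ if $k\ge2$.
- $|\Theta g|_{*,T}\le C|g|_{*,T}$, where $|g|_{*,T}=h^{n/2}\big(\|g\|_{L^\infty(T)}+h\|\nabla g\|_{L^\infty(T)}\big)$.

**The operator $H$.** For each vertex $a\in L$, choose *donor* elements $T_a^\pm$ containing the points $\pi(a)\pm4h\nu(a)$. They lie in $\Omega^\pm$ and are disjoint from $L$. Any larger fixed multiple of $h$ would serve equally well. Define
$$Hu=\Theta\Big(\chi\sum_a\lambda_a\,J\big(R_{T_a^-}u-R_{T_a^+}u\big)\Big),\qquad K=dH+Hd. \tag{4}$$
The form $Hu$ is Lipschitz, is supported in $L$, and vanishes in $\Omega^+$. For $w\in S^\ell$, $R_Tw$ is simply the polynomial $w|_T$, so (4) is a closed formula.

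For example, if $\ell=0$ and $k=1$, then on cut elements
$$w+Kw=w+\min(\rho,0)\sum_a\lambda_a\,\nu\cdot\big(\nabla w|_{T_a^-}-\nabla w|_{T_a^+}\big).$$

### 4.2 Stability

For $T\subset L$, let $B=B_T$ be a ball of radius $9h$ centred in $T$. It contains the donors of the vertices of $T$ and all normal segments used below.

Since $|\rho|\le2h$ on $T$, inverse inequalities give $|\chi Jq|_{*,T}\le Ch\|q\|_B$ for $q\in\mathcal P_k\Lambda^\ell$. By (2),
$$|Hu|_{*,T}\le Ch\|u\|_B,\qquad |Hdu|_{*,T}\le C\|u\|_B. \tag{5}$$
Since $dKu=dHdu$, it follows that
$$[Ku]_T+h^{n/2}\|Ku\|_{L^\infty(T)}\le C\|u\|_B. \tag{6}$$
This proves (b). The balls $B_T$ have bounded overlap, so Lemma 4 applies and gives (a) and (c).

### 4.3 Approximation

We prove (1). On elements outside the layer, $Ku=0$ and we take the Bramble–Hilbert polynomial of $u$.

Let $U^\pm$ be $H^s$ extensions of $u|_{\Omega^\pm}$. Fix $T\subset L$ and put $m=\sum_\pm\|U^\pm\|_{H^s(B)}$. Choose $p^\pm\in\mathcal P_{s-1}\Lambda^\ell$ with
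$$|U^\pm-p^\pm|_{H^j(B)}\le Ch^{s-j}m,\qquad 0\le j\le s .$$
Put $q=p^--p^+$ and $\hat p=p^++\chi q$. By (6), $[K(u-\hat p)]_T\le Ch^sm$. Since $\hat p=p^\pm$ on the donors,
$$K\hat p=d\,\Theta(\chi Jq)+\Theta(\chi Jdq)\quad\text{on }T .$$
By bounded overlap, it suffices to find $p_T$ with $[u-K\hat p-p_T]_T\le Ch^sm$.

*Case 1: $T\subset\Omega^+$.* Here $K\hat p=0$, and we take $p_T=p^+$.

*Case 2: $T$ is cut.* By (3), $K\hat p=\chi(q-\pi^*q)$. Again take $p_T=p^+$. Then
$$u-K\hat p-p^+=(u-\hat p)+\chi\pi^*q .$$
The left side belongs to $H\Lambda^\ell(T)$, so its exterior derivative can be computed on each side of $\Gamma$ separately. The term $u-\hat p$ contributes at most $Ch^sm$. It remains to bound $[\pi^*q]_T$.

Normal coordinates and the one-dimensional trace inequality on normal segments of length $h$ give, for every $H^1$ form $g$,
$$\|\pi^*g\|_T\le Ch^{1/2}\|\operatorname{tr}_\Gamma g\|_{L^2(\pi(T))}\le C\big(\|g\|_B+h\|\nabla g\|_B\big). \tag{7}$$
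Let $z=U^--U^+$. Since $u\in H\Lambda^\ell$, we have $\operatorname{tr}_\Gamma z=0$, and hence $\pi^*q=\pi^*(q-z)$. By (7), $\|\pi^*q\|_T\le Ch^sm$.

If $s\ge2$, the same argument for $du\in H\Lambda^{\ell+1}$ gives $\|\pi^*dq\|_T\le Ch^{s-1}m$. If $s=1$, then $dq=0$. In both cases $[\pi^*q]_T\le Ch^sm$.

*Case 3: $T\subset\Omega^-$.* Every derivative of $q$ has $L^2(B)$ norm at most $Cm$, and hence maximum norm at most $Ch^{-n/2}m$. The same bound therefore holds for $Jq$ and $Jdq$ in $W^{k+1,\infty}(T)$.

Let $\tau$ be a Taylor polynomial of $Jq$ of degree $k$, and $\tau'$ one of $Jdq$ of degree $k_\ell-1$, both centred in $T$. Then
$$|Jq-\tau|_{*,T}\le Ch^{k+1}m,\qquad |Jdq-\tau'|_{*,T}\le Ch^{k_\ell}m .$$
If $\ell=0$, then $Jq=\tau=0$. If $k_\ell=1$, then $s=1$, so $dq=0$ and $\tau'=0$. Because $\Theta$ preserves degrees,
$$p_T=p^--d\,\Theta\tau-\Theta\tau'\in\mathcal P_{k_\ell-1}\Lambda^\ell .$$
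The remainder is
$$u-K\hat p-p_T=(u-p^-)-d\,\Theta(Jq-\tau)-\Theta(Jdq-\tau').$$
Its norm $[\cdot]_T$ is at most $C(h^s+h^{k_\ell})m\le Ch^sm$.

This proves (1), and with it (d).

### 4.4 Degrees of freedom

Let $w\in S^\ell$. Since $Hw$ and $Hdw$ are Lipschitz, $Kw$ has the single-valued trace $d\operatorname{tr}_fHw+\operatorname{tr}_fHdw$ on every subsimplex $f$. It agrees almost everywhere with the classical one-sided traces, because Lipschitz functions that agree on a set have equal derivatives almost everywhere on that set.

Thus the standard interpolant $\mathcal I:V^\ell\to S^\ell$ is well defined. Put $N=\mathcal IK$ on $S^\ell$. By (5), $\|Nw\|_T\le C\|w\|_{B_T}$. Since $Nw$ is supported in $L$, we have $KN=0$ and $N^2=0$. Consequently
$$\mathcal I\,(I+K)(I-N)=(I+N)(I-N)=I .$$
So $\mathcal I$ is bijective, and the dual basis is $b_j+Kb_j-\mathcal IKb_j$. This basis is local and uniformly stable because $I\pm K$ and $I\pm N$ are local and uniformly bounded. This proves (e). ∎

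## 5. Proof of Theorem 2

Since $Kv=0$ in $\Omega^+$ and $dK=Kd$,
$$\|Kv\|_a^2\le\kappa\beta^-\|K\,dv\|^2\le C\beta^-\|\nabla v\|^2\le C\|v\|_a^2 .$$
Applying this to $I+K$ and to its inverse $I-K$ gives the norm equivalence.

For the error estimate, we construct an approximation whose error in $\Omega^+$ involves only $u|_{\Omega^+}$. Let $c$ equal the mean of $u$ on each component of $\Omega^+$, continued as a locally constant function across the collar. Extend $(u-c)|_{\Omega^+}$ in $H^{s+1}$, add $c$, and cut off smoothly inside the negative half of the collar.

This gives an extension $U^+\in H^{s+1}(\Omega)\cap H^1_0(\Omega)$ with norm at most $C\|u\|_{(s+1)}$. By Poincaré's inequality, on a fixed neighbourhood $\mathcal O$ of $\Omega^+\cup\Gamma$ in $\Omega$,
$$|U^+|_{H^{s+1}(\mathcal O)}\le C\|\nabla u\|_{H^s(\Omega^+)} .$$

Let $w^+\in S^0$ be the Scott–Zhang interpolant of $U^+$, and let $\mathcal T^+$ be the set of elements meeting $\overline{\Omega^+}$. Apply Section 4.3 with this extension and with $s+1$ in place of $s$. For $T\in\mathcal T^+$, the polynomial $p_T$ chosen there is a Bramble–Hilbert polynomial of $U^+$. So (1) remains true if we replace it by $w^+|_T$.

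Now apply Lemma 5 to $y=u-Ku$, choosing $T_f\in\mathcal T^+$ whenever possible. We obtain $w\in S^0$ with $w=w^+$ on $\mathcal T^+$ and $\|\nabla(y-w)\|\le Ch^s\|u\|_{(s+1)}$.

Put $v=w+Kw$. In $\Omega^+$ we have $v=w^+$, so
$$\|\nabla(u-v)\|_{\Omega^+}\le Ch^s\|\nabla u\|_{H^s(\Omega^+)} .$$
Globally, $u-v=(I+K)(y-w)$. With Friedrichs' inequality this gives
$$\|\nabla(u-v)\|\le Ch^s\|u\|_{(s+1)}\le Ch^s\sum_\pm\|\nabla u\|_{H^s(\Omega^\pm)} .$$
Multiply the first bound by $\sqrt{\beta^+}$ and the second by $\sqrt{\beta^-}$. Since $\beta^-\le\beta^+$ and $\|u-u_h\|_a\le\|u-v\|_a$, the theorem follows. ∎

Suppose in addition that the solution $z$ with source $g\in L^2$ always satisfies $\sum_\pm\beta^\pm\|\nabla z\|_{H^1(\Omega^\pm)}\le C_{\rm reg}\|g\|$. Then duality and the case $s=1$ give the optimal $L^2$ bound
$$\|u-u_h\|\le CC_{\rm reg}\,h\,(\beta^-)^{-1/2}\|u-u_h\|_a .$$

## 6. Proof of Theorem 3

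Identify $(n-1)$-forms with vector fields and $n$-forms with scalars. Let $H^n$ be the operator (4) on $n$-forms, so that $K^n=\operatorname{div}H^n$. By (5), $H^ng\in H_0^1(\Omega)^n$ and $\|\nabla H^ng\|\le C\|g\|$. Let $K^0$ act componentwise on vector fields.

Let $\mathcal B$ be the elementwise Bogovskiĭ operator [22]. If $g$ has zero mean on each element, then $\mathcal Bg|_T\in H^1_0(T)^n$, $\operatorname{div}\mathcal Bg=g$, and $\|\nabla\mathcal Bg\|_T\le C\|g\|_T$. Define
$$Y=K^0-H^n\operatorname{div},\qquad \mathbf K=K^0-\mathcal FY-\mathcal B(I-P)\operatorname{div}Y,\qquad \mathbf V=(I+\mathbf K)W .$$

The operator $\mathbf K$ is local and uniformly bounded on $H_0^1(\Omega)^n$. The field $\mathbf Ku$ depends only on the values of $u$ on the donors. It is supported within $Ch$ of $L$, where $C$ does not depend on the choice of donors. Choose the donors beyond this distance, so that $\mathbf K^2=0$. Moreover,
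$$\operatorname{div}\mathbf K=\operatorname{div}K^0-\operatorname{div}Y=K^n\operatorname{div}. \tag{8}$$

*Stability.* By (8), $\operatorname{div}\mathbf V\subset V^n\cap L^2_0$. Conversely, let $q=(I+K^n)q_0$ with $q_0\in S^n$ have zero mean. Then $q_0$ has zero mean, because $K^nq_0$ is the divergence of a compactly supported field.

The continuous inf-sup condition and $\mathcal F$ give $w\in W$ with $\operatorname{div}w=q_0$ and $\|\nabla w\|\le C\|q_0\|\le C\|q\|$. By (8), $v=(I+\mathbf K)w$ satisfies $\operatorname{div}v=q$ and $\|\nabla v\|\le C\|q\|$.

*Approximation.* Let $u\in H_0^1(\Omega)^n$ and $y=u-K^0u$. By (1) and Lemma 5, there is $w\in W$ with $\|\nabla(y-w)\|\le Ch^s\|u\|_{(s+1)}$. Since $\operatorname{div}w\in S^n$,
$$(I-P)\operatorname{div}Yu=(I-P)(I-K^n)\operatorname{div}u-(I-P)\operatorname{div}(y-w).$$
By (1) with $\ell=n$, this also has norm at most $Ch^s\|u\|_{(s+1)}$. For $v=(I+\mathbf K)(w+\mathcal FYu)\in\mathbf V$ we have
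$$u-v=(I+\mathbf K)\big(y-w+\mathcal B(I-P)\operatorname{div}Yu\big).$$
Hence $\|\nabla(u-v)\|\le Ch^s\|u\|_{(s+1)}$.

Pressures are approximated by Theorem 1(d). Since $K^n1=0$, the space $V^n$ contains the constants, so means can be subtracted.

Discretely divergence-free fields in $\mathbf V$ are exactly divergence-free. The standard saddle-point estimates therefore give the stated bounds, with no pressure term in the velocity error. ∎

## 7. Proof of Theorem 1 for Lipschitz partitions

We replace the normal homotopy by one that does not use the geometry. All operators below are needed only within $O(h)$ of $\Gamma$, so $\partial\Omega$ plays no role. Write $\omega_T$ for a ball about $T$ of radius $Ch$, where $C$ may increase finitely many times. Put $\Gamma_r=\{x:\operatorname{dist}(x,\Gamma)\le rh\}$.

**Step 1: a commuting quasi-interpolant.** Take a smooth compactly supported kernel with integral one and vanishing moments of orders $1,\dots,k$. Let $M$ be convolution with this kernel at scale $h$, followed by the canonical moment interpolant onto $\mathcal P_k^-\Lambda^\ell$. Then $E=I-M$ commutes with $d$, annihilates $\mathcal P_{k_\ell-1}\Lambda^\ell$, and satisfies $\|Eu\|_T\le C\|u\|_{\omega_T}$.

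**Step 2: a local homotopy.** We construct linear operators $D^\ell:L^2\Lambda^\ell\to H\Lambda^{\ell-1}$, with $D^0=0$, such that
$$[Dg]_T\le Ch\|g\|_{\omega_T},\qquad dDu+Ddu=Eu\quad(u\in H\Lambda^\ell). \tag{9}$$
We use the regularized Poincaré operator $P_B$ of [22]. On a ball $B$ of radius $Ch$ it maps $L^2$ forms of positive degree to $H^1$ forms of one degree lower. It satisfies $[P_Bg]_B\le Ch\|g\|_B$, and $dP_Bg=g$ whenever $dg=0$.

Suppose $D^0,\dots,D^\ell$ have been constructed and the identity in (9) holds in degrees below $\ell$. Put $Z=E-dD^\ell$. Then $\|Zu\|_T\le C\|u\|_{\omega_T}$, and $dZu=E\,du$ for $u\in H\Lambda^\ell$.

We claim that $Zu=0$ on $T$ if $u$ is closed on $\omega_T$. For $\ell=0$, such a $u$ is constant. For $\ell\ge1$, write $u=d\alpha$ on the ball and apply $d$ to the identity for $\alpha$. This proves the claim, and for $\ell=n$ it completes the induction.

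For $\ell<n$, take balls $B_a$ about the vertices, with radius a sufficiently large multiple of $h$, and set
$$D^{\ell+1}g=\sum_a\lambda_a\,ZP_{B_a}g .$$
The bound in (9) follows from the bounds on $Z$ and $P_{B_a}$ and the identity
$$dD^{\ell+1}g=\sum_a\big(d\lambda_a\wedge ZP_{B_a}g+\lambda_aE\,dP_{B_a}g\big).$$
Since $u-P_{B_a}du$ is closed on $B_a$, the claim gives $D^{\ell+1}du=\sum_a\lambda_aZu=Zu$. This is the identity in (9) in degree $\ell$.

**Step 3: localization.** Fix $r$ so large that, for elements $T\not\subset\Gamma_r$, the balls $\omega_T$ belonging to $E^2$ and $DE$ miss $\Gamma$. Let $\psi$ be a Lipschitz cutoff that equals $1$ on $\Gamma_r$, is supported in $L=\Gamma_{r+1}$, and has $|\nabla\psi|\le C/h$. Put $H_0=\psi DE$. By (9), for $u\in X^\ell$,
$$K_0u:=dH_0u+H_0du=\psi E^2u+d\psi\wedge DEu .$$
Since $K_0$ commutes with $d$, we have $[K_0u]_T\le C[u]_{\omega_T}$. There are three kinds of elements.

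- If $T\subset\Gamma_r$, then $u-K_0u=M(2u-Mu)$ on $T$, and this belongs to $\mathcal P_k^-\Lambda^\ell$.
- If $T\not\subset\Gamma_r$ but $T$ meets $L$, then $\omega_T$ lies in one subdomain. For $p\in\mathcal P_{k_\ell-1}\Lambda^\ell$ we have $K_0p=0$, so $[u-K_0u-p]_T\le C[u-p]_{\omega_T}$.
- If $T$ misses $L$, then $K_0u=0$ on $T$.

**Step 4: extrapolation.** Consider an element $T$ in the $O(h)$ neighbourhood of $\Gamma$ on which $H_0$ depends, and a subdomain $\Omega_i$ that meets $T$. By the interior cone property, there is a donor element $T_i\subset\Omega_i\setminus L$ within distance $Ch$ of $T$. Define $Ru=R_{T_i}u$ on $T\cap\Omega_i$, and set
$$H=H_0R,\qquad K=dH+Hd .$$
By (2) and (9), $[Ku]_T\le C\|u\|_{\omega_T}$. Lemma 4 applies, and (a)–(c) follow.

We have $Ku-K_0u=dH_0(Ru-u)+H_0(R\,du-du)$. Each $R_{T_i}$ reproduces polynomials, so for every $p\in\mathcal P_k\Lambda^\ell$,
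$$\|Ru-u\|_{T\cap\Omega_i}+h\|R\,du-du\|_{T\cap\Omega_i}\le C[u-p]_{\omega_T\cap\Omega_i}.$$
Combining this with (9), Step 3 and Lemmas 4 and 5, we obtain
$$\|u-\Pi u\|^2\le C\sum_T\sum_i\ \inf_{p\in\mathcal P_{k_\ell-1}\Lambda^\ell}[u-p]^2_{\omega_T\cap\Omega_i}.$$

Extend each $u|_{\Omega_i}$ to $H^s(\mathbb R^n)$ and apply the Bramble–Hilbert lemma on the balls. For $1\le s\le k_\ell$, the right side is at most $Ch^{2s}\|u\|_{(s)}^2$. For $s<1$, constant forms $p$ give the bound $C(h^{2s}\|u\|_{(s)}^2+h^2\|du\|^2)$. This proves (d). ∎

## 8. The standard supports do not suffice

Let $\Omega=(-1,1)^2$ be divided into $N\times N$ squares with $N$ odd, each cut along the same diagonal. Let $\Gamma$ be a smooth closed curve such that $\Omega^-=\{x_2<0\}$ near the origin. Let $\beta$ take constant scalar values $\beta^+\ne\beta^-$.

**Proposition 6.** Let $W_h\subset H^1(\Omega)$ be spaces whose traces on each edge span, together with the constants, a space of dimension at most $k+1$. Put $j=\lfloor k/2\rfloor+1$. There are fixed piecewise smooth functions $u_1,\dots,u_{2j}\in H_0^1(\Omega)$, with continuous flux $\beta\partial_\nu u_i$ across $\Gamma$, such that
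$$\max_i\ \inf_{w\in W_h}\|\nabla(u_i-w)\|\ge c\,h^{\lfloor k/2\rfloor+1/2}.$$

The exponent is less than $k$ for every $k\ge1$. The hypothesis covers every conforming space that reproduces constants and has one basis function per Lagrange node, with the standard support.

*Proof.* Let $y_1,\dots,y_{2j}$ be the functions
$$x_1^m\ \ (1\le m\le j),\qquad x_2/\beta,\qquad \chi x_2^m\ \ (2\le m\le j).$$
Put $u_i=\zeta(x_1)\zeta(x_2)y_i$, where $\zeta$ is a smooth cutoff with small support that equals $1$ near $0$. These functions satisfy both jump conditions.

At least $c/h$ squares of the middle row lie in the region where $u_i=y_i$. Let $\Sigma$ be one of them and $e$ its diagonal, which $\Gamma$ bisects. Because $\beta^+\neq\beta^-$, the traces of the $y_i$ on $e$ are linearly independent modulo constants.

Take any $w_1,\dots,w_{2j}\in W_h$. Since $2j>k$, there is a unit vector $(c_i)$ such that $\sum c_iw_i$ is constant on $e$. For $y=\sum c_iy_i$, the trace and Poincaré inequalities give
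$$h^{-1}\inf_{t\in\mathbb R}\|y-t\|_e^2\le C\sum_i\|\nabla(u_i-w_i)\|_\Sigma^2 .$$

Re-expanding $y$ about the midpoint of $e$ changes its coefficient vector, modulo constants, by a uniformly invertible matrix. Rescaling $e$ to unit length multiplies each coefficient by at least $h^j$. By linear independence, the left side is therefore at least $ch^{2j}$. Summing over the squares gives $\sum_i\|\nabla(u_i-w_i)\|^2\ge ch^{2j-1}$. ∎

## 9. Scope

The results assume exact geometry and integration, quasi-uniform meshes, and interfaces that stay away from $\partial\Omega$. The constants depend on $k$. Independence of the contrast is proved only for the scalar problem in geometry (S). The bases of Sections 6 and 7 are local, but they involve integral operators, whereas those of Section 4 are in closed form. No numerical experiments are reported.
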